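# Gelfand widths of the weak-ℓ₁ ball, and of ℓ_p-balls in ℓ_q for q > 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foucart, Pajor, Rauhut and Ullrich determined the Gelfand widths in $\ell_q^N$, $p<q\le2$, of $\ell_p$-balls ($p\le1$) and weak-$\ell_p$ balls ($p<1$). They left open the weak-$\ell_1$ ball and the range $q>2$. We show that their formula fails for the weak-$\ell_1$ ball: the logarithm must be cubed. Our two bounds for this ball differ by at most the square root of an iterated logarithm. For $q>2$ we prove their conjectured lower bound, and we show that for finite $q$ an additional logarithmic factor is necessary. We also obtain a nearly optimal lower bound for uniform $(1+\varepsilon)$-approximate sparse recovery.

## 1. Introduction

Throughout, $1\le m<N$, logarithms are natural, and
$$L=\log(eN/m).$$
Constants $c,C>0$ are absolute unless a dependence is indicated by subscripts. The Gelfand width of $K\subset\mathbb R^N$ is
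$$d^m(K,\ell_q^N)=\inf_{A\in\mathbb R^{m\times N}}\ \sup_{v\in K\cap\ker A}\|v\|_q .$$
Let $x^*$ be the nonincreasing rearrangement of $(|x_j|)$. We write $B_p^N$ and $B_{p,\infty}^N$ for the unit balls of $\|x\|_p$ and $\max_j j^{1/p}x_j^*$. For $1\le\theta\le\infty$, let $B_{1,\theta}^N$ be the unit ball of the Lorentz quasi-norm
$$\|x\|_{1,\theta}=\Big(\sum_j (jx_j^*)^\theta/j\Big)^{1/\theta}.$$
This is the $\ell_1$ ball for $\theta=1$ and the weak-$\ell_1$ ball for $\theta=\infty$.

### Known results

The main theorem of [4] builds on work of Kashin [10], Garnaev and Gluskin [5], Donoho and Vybíral. It states that
$$d^m(B_p^N,\ell_q^N)\asymp_{p,q}\min\{1,L/m\}^{1/p-1/q}\qquad(0<p\le1,\ p<q\le2),\tag{1}$$
and that the same holds for $B^N_{p,\infty}$ if $p<1$. Another route to the lower bound was later given in [7]. Two problems are left open in [4].

**The weak-$\ell_1$ ball.** For $1<q\le2$, the best bounds I know are those of [4] (see its last remark):
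$$c_q\min\{1,L/m\}^{1-1/q}\le d^m(B^N_{1,\infty},\ell_q^N)\le C_q\min\{1,\ L\,(L/m)^{1-1/q}\}.\tag{2}$$

**The range $q>2$.** Here [4] gives the upper bound $C_p(L/m)^{1/p-1/2}$, and the lower bound in (1) remains valid. For $p=1$ and $N\ge2m$, Gluskin [6] proved the lower bound $cm^{-1/2}$. Its analogue for $p<1$ is conjectured in [4].

For $p=1$, Alon's rank theorem [1] improves Gluskin's bound when $N$ is superpolynomial in $m$, but not when $N\le m^b$ with $b$ fixed. In that range, $m^{-1/2}$ is the true order for $q=\infty$ [9]. By duality, the case $p=1$ is the problem of the Kolmogorov widths of $B^N_{q'}$ in $\ell_\infty^N$ with $1\le q'<2$. This is the remaining open case for the classical balls (see [13]).

### New results

**Theorem 1.** *Let $1\le\theta\le\infty$ and $H=L^{1-1/\theta}$.*

*(a) For $1<q\le2$ and all $m<N$,*
$$c\min\Big\{1,\frac{H^2L}{m\log(eH)}\Big\}^{1-1/q}\le d^m(B^N_{1,\theta},\ell_q^N)\le C_q\min\Big\{1,\frac{H^2L}{m}\Big\}^{1-1/q}.$$
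*In particular,*
$$c\min\Big\{1,\frac{L^3}{m\log(eL)}\Big\}^{1-1/q}\le d^m(B^N_{1,\infty},\ell_q^N)\le C_q\min\Big\{1,\frac{L^3}{m}\Big\}^{1-1/q}.\tag{3}$$

*(b) If $2m\le N\le m^b$, then $d^m(B^N_{1,\theta},\ell_\infty^N)\asymp_b H/\sqrt m$.*

For $\theta=1$, part (a) is the Garnaev–Gluskin theorem. Estimate (3) determines the power of the logarithm for the weak-$\ell_1$ ball. It improves the lower bound in (2) for every $q$, and the upper bound for $q<2$. For example, about $\log^3N$ measurements are needed before this width becomes small, compared with $\log N$ for all the balls treated in [4].

**Theorem 2.** *Let $0<p\le1$, $2<q\le\infty$, $N\ge2m$ and $m\ge L$. Then*
$$d^m(B_p^N,\ell_q^N)\ge c_p\,m^{1/2-1/p}\Big(\frac{L}{\log(eL)}\Big)^{1/(2q)}.$$
*If also $N\le m^b$, then*
$$d^m(B_p^N,\ell_q^N)\le C_{p,b}\,m^{1/2-1/p}L^{1/p-1+1/q}.$$

This proves the conjecture of [4]. The power of $m$ follows from a short extreme-point argument, and the upper bound combines known matrices. The main point is the logarithmic factor in the lower bound. It is new even for $p=1$: for finite $q$, Gluskin's bound is not sharp when $N/m\to\infty$, however slowly.

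Let $\sigma_k(x)_1=\sum_{j>k}x_j^*$.

**Theorem 3.** *Let $0<\varepsilon\le1/10$ and $N\ge k/\varepsilon^2$. Suppose that $A\in\mathbb R^{m\times N}$ and $\Delta:\mathbb R^m\to\mathbb R^N$ satisfy $\|x-\Delta(Ax)\|_1\le(1+\varepsilon)\sigma_k(x)_1$ for all $x$. Then*
$$m\ge\frac{k\log(N/k)}{80\,\varepsilon^2\log(1/\varepsilon)}.$$

The best previous lower bound I know is $\Omega(k/\varepsilon^2+k\log(\varepsilon N/k)/\varepsilon)$, due to Nelson, Nguyen and Woodruff [12]. It is known that $O(k\log(N/k)/\varepsilon^2)$ rows suffice [8].

**What is not proved.** I do not remove the factor $\log(eL)$ in (3). Section 6 shows that removing it from the lower bound would settle an open case of Alon's rank problem. Theorem 2 does not determine the exact power of $L$, except in the known case $p=1$, $q=\infty$.

## 2. Kernel vectors with a heavy head and a flat tail

For $k=1$, the proof of the next lemma is Alon's argument with entrywise powers [1]. The new step is to use a product of $k$ powers and to index the matrix by $k$-element sets.

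**Lemma 4.** *Let $A\in\mathbb R^{m\times N}$. Let $k,n,r$ be positive integers with $kn\le N$, and put $\rho=2r/(2r-1)$. Suppose that $\kappa>0$ satisfies*
$$\Big(\frac n{1+\kappa}\Big)^k>\binom{m+kr-1}{kr}.$$
*Then there are $v\in\ker A$ and a set $S$ of $k$ indices with*
$$\|v_S\|_1=1,\qquad\|v_{S^c}\|_\rho\le(k\kappa)^{-1/(2r)}.$$

*Proof.* Suppose not. Fix disjoint sets $\Lambda_1,\dots,\Lambda_k\subset[N]$ of size $n$. Call $S=\{i_1,\dots,i_k\}$ a transversal if $i_l\in\Lambda_l$ for all $l$. For each transversal $S$, the compact convex set
$$\Big\{v:\ v_S\ge0,\ \ \sum_{i\in S}v_i=1,\ \ \|v_{S^c}\|_\rho\le(k\kappa)^{-1/(2r)}\Big\}$$
misses $\ker A$. By separation, some vector $F_S=A^{\mathsf T}y_S$ has positive inner product with every element of this set. Since $2r$ is the exponent conjugate to $\rho$, this means
$$\min_{i\in S}F_S(i)>(k\kappa)^{-1/(2r)}\|(F_S)_{S^c}\|_{2r}.$$
After rescaling, $F_S\ge1$ on $S$ and $\sum_{j\notin S}F_S(j)^{2r}\le k\kappa$.

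For transversals $S=\{i_l\}$ and $T=\{j_l\}$ put
$$M_{S,T}=\prod_{l=1}^k\Big(\frac{F_S(j_l)}{F_S(i_l)}\Big)^r.$$
The denominator depends only on $S$. The numerator is a homogeneous polynomial of degree $kr$ in $y_S\in\mathbb R^m$, with coefficients depending only on $T$. Hence $\operatorname{rank}M\le\binom{m+kr-1}{kr}$.

On the other hand, $\operatorname{tr}M=n^k$. By the inequality of arithmetic and geometric means,
$$\sum_TM_{S,T}^2\le\prod_{l=1}^k\Big(1+\sum_{j\in\Lambda_l\setminus S}F_S(j)^{2r}\Big)\le(1+\kappa)^k.$$
Every real square matrix satisfies $(\operatorname{tr}M)^2\le\operatorname{rank}M\cdot\sum M_{S,T}^2$, because $|\operatorname{tr}M|$ is at most the sum of the singular values. Thus $\operatorname{rank}M\ge(n/(1+\kappa))^k$, a contradiction. ∎

Taking $k=r=1$, $n=N$ and $\kappa=N/(3m)$ recovers Gluskin's bound:
$$d^m(B_1^N,\ell_\infty^N)\ge\frac1{1+\sqrt{3m}}\qquad(N\ge2m).\tag{4}$$

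**Proposition 5.** *Let $k,r$ be positive integers, put $\Gamma=e\big(1+\frac m{kr}\big)$, and assume $N\ge4k\Gamma^r$. For every $A\in\mathbb R^{m\times N}$ there are $v\in\ker A$ and a set $S$ of size $k$ such that $\|v_S\|_1=1$ and*
$$\|v_E\|_1\le2\sqrt\Gamma\,(|E|/N)^{1/(2r)}\qquad\text{for all }E\subset S^c.\tag{5}$$

*Proof.* Take $n=\lfloor N/k\rfloor>N/(2k)$ and $\kappa=N/(4k\Gamma^r)\ge1$. Then $n/(1+\kappa)\ge n/(2\kappa)>\Gamma^r$, while $\binom{m+kr-1}{kr}\le\Gamma^{kr}$. Lemma 4 gives
$$\|v_{S^c}\|_\rho\le(4\Gamma^r/N)^{1/(2r)}\le2\sqrt\Gamma\,N^{-1/(2r)}.$$
Now apply Hölder's inequality. ∎

**Proof of Theorem 3.** Put
$$r=\Big\lfloor\frac{\log(N/k)}{2\log(1/\varepsilon)}\Big\rfloor\ge1.$$
It suffices to prove $m>kr/(20\varepsilon^2)$. If this fails, then $\Gamma\le0.06e/\varepsilon^2<1/(4\varepsilon^2)$, and so $4k\Gamma^r\le k\varepsilon^{-2r}\le N$. Proposition 5 gives $v\in\ker A$ with $\|v_S\|_1=1$ and $\|v_{S^c}\|_1<1/\varepsilon$.

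The recovery guarantee at $x=0$ forces $\Delta(0)=0$. At $x=v$ it then gives $1+\|v_{S^c}\|_1\le(1+\varepsilon)\|v_{S^c}\|_1$, a contradiction. ∎

## 3. The lower bounds in Theorem 1

We use three elementary inequalities:
$$\|x\|_{1,\theta}\le\|x\|_1,\qquad jx_j^*\le2\|x\|_{1,\theta},\qquad\|x+y\|_{1,\theta}\le2\big(\|x\|_{1,\theta}+\|y\|_{1,\theta}\big).\tag{6}$$
They follow, respectively, from $jx_j^*\le\|x\|_1$, from $\sum_{i\le j}i^{\theta-1}\ge j^\theta/\theta$, and from $(x+y)^*_j\le x^*_{\lceil j/2\rceil}+y^*_{\lceil j/2\rceil}$.

The plan is to spread the tail in Proposition 5 evenly over about $L$ dyadic scales, without changing its image under $A$. We need a standard rounding lemma of Carathéodory type.

**Lemma 6.** *Let $\tau>0$, $\|z\|_1\le\tau$ and $\|z\|_\infty\le\tau/s$. Then there is $x$ with*
$$\operatorname{supp}x\subset\operatorname{supp}z,\qquad Ax=Az,\qquad\|x\|_\infty\le\tau/s,\qquad|\operatorname{supp}x|\le s+m.$$

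*Proof.* Consider the polytope of vectors $x$ supported in $\operatorname{supp}z$ with $Ax=Az$ and $0\le x_j\operatorname{sgn}z_j\le\tau/s$. It contains $z$, and $\|x\|_1$ is linear on it. So some vertex $x$ has $\|x\|_1\le\tau$.

At a vertex, the columns of $A$ with $0<|x_j|<\tau/s$ are linearly independent, so there are at most $m$ of them. At most $s$ coordinates have $|x_j|=\tau/s$. ∎

**Proposition 7.** *In the setting of Proposition 5, assume also that $L\ge16$ and $r\le L/(4\log(eH))$. Then there are $\tilde v\in\ker A$ and a set $S$ of size $k$ with*
$$\|\tilde v_S\|_1=1,\qquad\|\tilde v\|_{1,\theta}\le C\big(1+\sqrt\Gamma/H\big).$$

*Proof.* Take $v,S$ from Proposition 5. Put $\lambda=\sqrt\Gamma/H$, $h=\lfloor L/2\rfloor$ and $n_0=2^hm$. Then $n_0/N\le2^{L/2}e^{1-L}\le e^{-L/2}$, and therefore
$$(n_0/N)^{1/(2r)}\le e^{-L/(4r)}\le1/(eH).$$
Write $v_{S^c}=z'+z''$, where $z'$ consists of the $n_0$ entries of largest modulus. By (5),
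$$\|z'\|_1\le\lambda,\qquad\|z''\|_\infty\le\lambda/n_0,\qquad\|z''\|_1\le2\lambda H.$$

Let $\tau=2\lambda H/h$. For $t=1,\dots,h$, apply Lemma 6 to $z''/h$ with $s=2^tm\le n_0$. We obtain vectors $x^{(t)}$ supported in $S^c$ with
$$Ax^{(t)}=Az''/h,\qquad\|x^{(t)}\|_\infty\le\frac\tau{2^tm},\qquad|\operatorname{supp}x^{(t)}|\le2^{t+1}m.$$
Let $x=\sum_tx^{(t)}$. Then $Ax=Az''$ and $\|x\|_\infty\le\tau/m$.

The supports of $x^{(1)},\dots,x^{(t)}$ cover fewer than $2^{t+2}m$ indices, and outside them $|x_j|\le\tau/(2^tm)$. Consequently
$$jx_j^*\le8\tau\min\{1,j/m\}\ \text{ for all }j,\qquad x_j^*=0\ \text{ for }j\ge2^{h+2}m.$$
It follows that
$$\|x\|_{1,\theta}\le8\tau\big(1+(h+2)\log2\big)^{1/\theta}\le8\tau L^{1/\theta}=16\lambda L/h\le48\lambda.$$
The vector $\tilde v=v_S+z'+x$ lies in $\ker A$ and agrees with $v$ on $S$. By (6), $\|\tilde v\|_{1,\theta}\le2(1+49\lambda)$. ∎

**Lower bound in Theorem 1(a).** If $L<16$, take a nonzero kernel vector supported on $m+1$ coordinates. It satisfies $\|v\|_q\ge(m+1)^{1/q-1}\|v\|_{1,\theta}$. This suffices, since $H^2L\le16^3$.

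If $L\ge16$, then $L\ge4\log(eL)$, so we may put
$$r=\Big\lfloor\frac L{4\log(eH)}\Big\rfloor\ge1,\qquad k=\Big\lceil\frac m{rH^2}\Big\rceil\le m.$$
Then $\Gamma\le e(1+H^2)\le(eH)^2$, and
$$4k\Gamma^r\le4me^{L/2}\le me^{L-1}=N.$$
Proposition 7 gives a kernel vector with $\|\tilde v\|_{1,\theta}\le C$ and $\|\tilde v\|_q\ge k^{1/q-1}$. Finally,
$$\frac1k\ge\frac12\min\Big\{1,\frac{rH^2}m\Big\}\ge\frac1{16}\min\Big\{1,\frac{H^2L}{m\log(eH)}\Big\}.\qquad∎$$

**Lower bound in Theorem 1(b).** If $L<16$, use (4) and (6). Otherwise apply Proposition 7 with $k=r=1$, which is allowed since $4\Gamma\le8em\le N$. It gives $\|\tilde v\|_\infty\ge1$ and $\|\tilde v\|_{1,\theta}\le C(1+\sqrt m/H)$. The claim follows because $H\le L\le1+b\log m\le C_b\sqrt m$. ∎

## 4. The upper bounds

By (1), there is an $m\times N$ matrix on whose kernel
$$\|v\|_2\le C_0\sqrt{L/m}\,\|v\|_1,\tag{7}$$
where $C_0\ge1$ is absolute. There is also one on whose kernel
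$$\|v\|_1\le C_p(L/m)^{1/p-1}\|v\|_p.\tag{8}$$
If $N\le m^b$, there is one on whose kernel
$$\|v\|_\infty\le C_b\,m^{-1/2}\|v\|_1.\tag{9}$$

We recall the standard construction for (9) (see [2, 12]), assuming as we may that $m\ge16$. Take a prime $P\in[\sqrt m/2,\sqrt m]$ and let $d=\lceil4b\rceil$, so that $P^d\ge N$. If $d\ge P$, then $m$ is bounded in terms of $b$ and (9) is trivial. Otherwise, use as columns the indicators in $\mathbb F_P^2$ of the graphs of $N$ distinct polynomials of degree at most $d$. Each graph has $P$ points, and two graphs share at most $d$ points. Hence $P|v_i|\le d\|v\|_1$ on the kernel.

By stacking matrices with $\lfloor m/3\rfloor$ rows each, we can impose any of (7)–(9) simultaneously, with larger constants. For bounded $m$ all three are trivial.

**Theorem 1(a).** Let $\|v\|_{1,\theta}\le1$. By (6), $v_j^*\le2/j$, so $\|v\|_q\le C_q$. We may therefore assume $m\ge4C_0^2H^2L$.

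Suppose $v$ satisfies (7), and let $s=\lfloor m/(4C_0^2L)\rfloor\ge1$. Then $\sum_{j\le s}v_j^*\le\sqrt s\,\|v\|_2\le\frac12\|v\|_1$. By Hölder's inequality,
$$\|v\|_1\le2\sum_{j>s}v_j^*\le2\big(\log(N/s)\big)^{1-1/\theta}\le CH.\tag{10}$$
Put $k=\lfloor m/(H^2L)\rfloor\ge1$. By (7) and (10), $\|v\|_2\le Ck^{-1/2}$. Therefore
$$\|v\|_q\le k^{1/q-1/2}\|v\|_2+\Big(\sum_{j>k}(2/j)^q\Big)^{1/q}\le C_qk^{1/q-1}.\qquad∎$$

**Theorem 1(b).** The proof of (10) needs only $m\ge4C_0^2L$. When $N\le m^b$, this holds unless $m$ is bounded in terms of $b$. Now combine (9) and (10). ∎

**Theorem 2.** Combine (7)–(9) with $\|v\|_q\le\|v\|_2^{2/q}\|v\|_\infty^{1-2/q}$. ∎

## 5. The lower bound in Theorem 2

**Lemma 8.** *For $0<p\le1\le q\le\infty$,*
$$d^m(B_p^N,\ell_q^N)\ge(m+1)^{1-1/p}\,d^m(B_1^N,\ell_q^N).$$

*Proof.* The convex function $\|v\|_q$ attains its maximum on $B_1^N\cap\ker A$ at an extreme point $v$. Such a point has at most $m+1$ nonzero coordinates. Otherwise some nonzero $z$ supported in $\operatorname{supp}v$ would satisfy $Az=0$ and $\langle\operatorname{sgn}v,z\rangle=0$, and then $v\pm tz\in B_1^N\cap\ker A$ for small $t$. Hence $\|v\|_p\le(m+1)^{1/p-1}$. ∎

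**Proposition 9.** *Let $2\le q\le\infty$. Let $k\ge2$ be even, with $k\le\sqrt m$ and $k^2(1+\log(k+1))\le L/2$. Then*
$$d^m(B_1^N,\ell_q^N)\ge\frac{k^{1/q}}{40\sqrt m}.$$

These two statements imply the lower bound in Theorem 2. By Lemma 8 we may take $p=1$. If $L<17$, use (4). If $L\ge17$, let $k$ be the largest even integer with $k^2(1+\log(k+1))\le L/2$. Then $k\asymp\sqrt{L/\log(eL)}$ and $2\le k\le\sqrt L\le\sqrt m$, so Proposition 9 applies.

To prove Proposition 9, we test approximations of random $k$-sparse vectors against a Riesz product. The base measure is chosen so that conditioning barely changes the second moments of the columns of $A$. This choice is in the spirit of the Lewis change of density and of entropy-efficient decompositions of measures [3].

**Proof of Proposition 9.** It suffices to consider a matrix $A$ of rank $m$. Let $a_1,\dots,a_N$ be its columns and $V$ its row space. Put
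$$w=\max\{\|v\|_q:v\in B_1^N\cap\ker A\},\qquad\eta=wk^{1-1/q}.$$
We must show that $\eta\ge k/(40\sqrt m)$.

By duality, the $\ell_\infty$-distance from a vector $u$ to $V$ equals $\max\{\langle u,v\rangle:v\in B_1^N\cap\ker A\}$. So for every $u$ we can fix a vector
$$F_u=u+G_u\in V,\qquad\|G_u\|_\infty\le w\|u\|_{q'},\tag{11}$$
where $1/q+1/q'=1$.

*Step 1: the base measure.* For a probability vector $\nu$ on $[N]$, put
$$R=\frac1{kN}\sum_ja_ja_j^{\mathsf T},\qquad C_\nu=R+\sum_j\nu_ja_ja_j^{\mathsf T},\qquad D(\nu)=\sum_j\nu_j\log(N\nu_j).$$
Let $\mu$ minimize
$$\Psi(\nu)=\frac1m\log\det C_\nu+\frac{D(\nu)}{k^2}.$$
All $\mu_j$ are positive, because the first term is smooth and $t\log t$ has slope $-\infty$ at $0$. For the uniform vector $\nu$ we have $D(\nu)=0$ and $C_\nu=(k+1)R\preceq(k+1)C_\mu$. Hence $D(\mu)/k^2\le\log(k+1)$.

Replacing $A$ by $C_\mu^{-1/2}A$ preserves $V$ and shifts $\Psi$ by a constant. So we may assume $C_\mu=I$. With $\alpha_j=\|a_j\|_2^2/m$, we then have
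$$R\preceq I,\qquad\sum_j\mu_ja_ja_j^{\mathsf T}\preceq I,\qquad\sum_j\mu_j\alpha_j\le1.\tag{12}$$
By the Lagrange condition, $\alpha_j+k^{-2}\log(N\mu_j)$ does not depend on $j$. Its $\mu$-average is at most $1+\log(k+1)$, so $N\mu_j\le e^{L/2}$ for all $j$. The hypothesis on $k$ forces $L\ge16$. Therefore
$$\beta:=\max_j\mu_j\le e^{1-L/2}/m\le10^{-3}/m.\tag{13}$$

*Step 2: stability under conditioning.* Let $J$ have law $\mu$, and let $U$ be any finitely valued random variable on the same space. Let $\nu_U$ be the conditional law of $J$ given $U$, and write $C_U=C_{\nu_U}$. Then $\mathbb EC_U=I$, and $\mathbb ED(\nu_U)-D(\mu)$ is the mutual information $\mathcal I(J;U)$. Averaging the inequality $\Psi(\nu_U)\ge\Psi(\mu)$ gives
$$\frac1m\mathbb E\big[\operatorname{tr}(C_U-I)-\log\det C_U\big]\le\frac{\mathcal I(J;U)}{k^2}.$$
Since $x-1-\log x\ge(x-1)^2/(2(x+1))$ for $x>0$, we obtain
$$\frac1m\mathbb E\operatorname{tr}\big[(C_U-I)^2(C_U+I)^{-1}\big]\le\frac{2\,\mathcal I(J;U)}{k^2}.\tag{14}$$

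*Step 3: random sparse vectors.* Define
$$\omega_j=2\sqrt{1+\alpha_j},\qquad\zeta_{ij}=\frac{\langle a_i,a_j\rangle}{\omega_j\sqrt m},\qquad\psi_{ij}=1+|\zeta_{ij}|-\sum_{i'}\mu_{i'}|\zeta_{i'j}|.$$
By (12), $\sum_i\mu_i\zeta_{ij}^2\le1/4$ for every $j$. Hence
$$\psi_{ij}\ge\tfrac12+|\zeta_{ij}|,\qquad\sum_i\mu_i\psi_{ij}=1,\qquad\sum_i\mu_i\psi_{ij}^2\le\tfrac54.$$
For each $j$ we thus have two probability laws on pairs $(i,\sigma)\in[N]\times\{\pm1\}$:
$$\text{neutral: }\ \tfrac12\mu_i\psi_{ij},\qquad\qquad\text{biased: }\ \tfrac12\mu_i(\psi_{ij}+\sigma\zeta_{ij}).$$

For $0\le t\le k/2$, define a law $\mathbb P_t$ as follows. Draw $J$ from $\mu$. Given $J=j$, draw independent pairs $(i_1,\sigma_1),\dots,(i_k,\sigma_k)$, the first $t$ biased and the others neutral. Put
$$u=\sum_{l=1}^k\sigma_le_{i_l},\qquad\Theta_t=\mathbb E_t[\omega_JF_u(J)].$$
We will show that every $\Theta_t$ is $O(\eta)$, up to a small error, while each additional biased pair increases it by about $m^{-1/2}$.

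Both laws on pairs have $\chi^2$-divergence at most $1/2$ from the fixed law $\frac12\mu_i$. So their relative entropy with respect to it is also at most $1/2$. Hence, for every function $U$ of the $k$ pairs,
$$\mathcal I(J;U)\le k/2.\tag{15}$$

Let $Q=\#\{(l,l'):i_l=i_{l'}\}$ and $Z=\eta\sqrt{Q/k}$. We have $\|u\|_{q'}\le k^{1/2-1/q}\|u\|_2$ and $\|u\|_2^2\le Q$. So (11) gives $\|G_u\|_\infty\le Z$ for every choice of signs. Also $\mathbb E_tQ\le k+\frac54k^2\beta\le2k$, so
$$\mathbb E_tZ^2\le2\eta^2.\tag{16}$$
Next, $\mathbb E_t\omega_J^2\le8$, and for each $l$,
$$\mathbb E_t[\omega_J\mathbf 1_{i_l=J}]=\sum_j\mu_j^2\omega_j\psi_{jj}\le\beta\sum_j\mu_j(\omega_j+\sqrt m\,\alpha_j)\le4\beta\sqrt m.$$
Together with (16) and the Cauchy–Schwarz inequality, this gives
$$|\Theta_t|\le4\eta+4k\beta\sqrt m.\tag{17}$$

*Step 4: a formula for the increment.* Fix $1\le t\le k/2$. Let $U$ consist of all indices $i_l$ with $l\ne t$ and all signs $\sigma_l$ with $l<t$. The law of $(J,U)$ is the same under $\mathbb P_{t-1}$ and $\mathbb P_t$. Let $\mathbb E'$ denote expectation when $(J,U)$ has this law and $i=i_t$ is drawn from $\mu$ *independently* of $(J,U)$.

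For given $U$ and $i_t$, let $\operatorname{Av}$ denote the average over uniform signs $\sigma_t,\dots,\sigma_k$. Put
$$g_l=\operatorname{Av}[\sigma_lG_u]\quad(t\le l\le k),\qquad f=\operatorname{Av}[\sigma_tF_u]=e_{i}+g_t.$$
Then $f\in V$, so $f(j)=\langle y,a_j\rangle$ for some $y=y(U,i)\in\mathbb R^m$.

The biased and neutral laws differ by $\frac12\mu_i\sigma\zeta_{ij}$. Therefore
$$\Theta_t-\Theta_{t-1}=\frac{\mathbb E'[\langle a_i,a_J\rangle\langle y,a_J\rangle]}{\sqrt m}=\frac{\mathbb E'\langle y,(C_U-R)a_i\rangle}{\sqrt m}.$$
Since $\langle y,a_i\rangle=f(i)$, this reads
$$\Theta_t-\Theta_{t-1}=\frac{\mathbb E'f(i)+\mathbb E'\langle y,(C_U-I)a_i\rangle-\mathbb E'\langle y,Ra_i\rangle}{\sqrt m}.\tag{18}$$

*Step 5: estimating the three terms.* Since $\psi\ge1/2$, we have $\mathbb E'X\le2\,\mathbb E_{t-1}X$ for every nonnegative function $X$ of $(J,U,i_t)$. With $\|g_t\|_\infty\le Z$ and (16), this gives
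$$\mathbb E'f(i)\ge1-2\,\mathbb E_{t-1}Z\ge1-3\eta.\tag{19}$$

By Bessel's inequality, $\sum_{l\ge t}g_l(j)^2\le Z^2$ for every $j$. Let $J'$ be either $J$ or a random index independent of everything else. The law $\mathbb P_{t-1}$ is invariant under permutations of the pairs numbered $t,\dots,k$. Such permutations permute the $g_l$, because $G_u$ depends only on $u$. Hence
$$\mathbb E'g_t(J')^2\le2\,\mathbb E_{t-1}g_t(J')^2\le\frac{4\eta^2}{k-t+1}\le\frac{8\eta^2}k.$$
Under $\mathbb E'$, the event $i=J'$ has probability at most $\beta$. Thus
$$\mathbb E'f(J')^2\le\gamma^2:=16\eta^2/k+2\beta.$$
We apply this with $J'=J$, with $J'$ independent of law $\mu$, and with $J'$ independent and uniform. Recalling that $I=C_\mu$, we get
$$\mathbb E'\langle y,Ry\rangle\le\gamma^2/k,\qquad\mathbb E'\langle y,(C_U+I)y\rangle\le2\gamma^2+2\gamma^2/k\le3\gamma^2.$$

Since $i$ is independent of $U$ under $\mathbb E'$, estimates (12), (14) and (15) give
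$$\frac1m\mathbb E'\big\|(C_U+I)^{-1/2}(C_U-I)a_i\big\|_2^2\le\frac1k,\qquad\frac1m\mathbb E'\langle a_i,Ra_i\rangle\le1.$$
By the Cauchy–Schwarz inequality,
$$\frac{|\mathbb E'\langle y,(C_U-I)a_i\rangle|}{\sqrt m}\le\frac{\sqrt3\,\gamma}{\sqrt k},\qquad\frac{|\mathbb E'\langle y,Ra_i\rangle|}{\sqrt m}\le\frac\gamma{\sqrt k}.$$
Inserting these bounds and (19) into (18) yields
$$\Theta_t-\Theta_{t-1}\ge\frac{1-3\eta}{\sqrt m}-\frac{3\gamma}{\sqrt k}.$$

*Step 6: conclusion.* Sum over $t=1,\dots,k/2$. Use (17) and $\gamma\sqrt k\le4\eta+k\sqrt\beta$, and then (13):
$$\frac{k(1-3\eta)}{2\sqrt m}\le14\eta+8k\beta\sqrt m+\tfrac32k\sqrt\beta\le14\eta+0.06\,\frac k{\sqrt m}.$$
Since $k\le\sqrt m$, it follows that $0.44\,k/\sqrt m\le15.5\,\eta$. Hence $\eta\ge k/(40\sqrt m)$. ∎

## 6. The remaining factor in (3)

Let $M$ be an $N\times N$ matrix with unit diagonal and off-diagonal entries of modulus at most $\varepsilon$, where $N^{-1/2}\le\varepsilon<1/4$. Alon [1] proved that
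$$\operatorname{rank}M\ge\frac{c\log N}{\varepsilon^2\log(1/\varepsilon)}.$$
Random constructions have rank $O(\varepsilon^{-2}\log N)$. To my knowledge, this gap is open for $\varepsilon\asymp1/\log N$; see [11] for a recent discussion of the gap.

Suppose that the lower bound in (3) held for $q=2$ and all $m<N$ without the factor $\log(eL)$, with some constant $c_0\le1$. Take $\varepsilon=c_0^2/(4\log(eN))$, and let $M$ be as above, of rank $m<N$. Every $v\in B^N_{1,\infty}\cap\ker M$ satisfies
$$\|v\|_\infty\le\varepsilon\|v\|_1\le c_0^2/4,\qquad\|v\|_2^2\le\sum_j\min\{c_0^2/4,\,1/j\}^2\le c_0^2/2.$$
The supposed lower bound would force $m\ge L^3$. Hence $m\ge c\log^3N$, which is of order $\varepsilon^{-2}\log N$. So removing the iterated logarithm from the lower bound in (3) would close Alon's gap in this range.
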